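# S-Wave Quarkonium Correlators for Arbitrary Screened Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the nonrelativistic potential model the logarithm of the ratio of the thermal to the vacuum S-wave correlator is strictly convex in Euclidean time for every screened potential. No such potential gives a flat ratio, whatever its additive constant. We bound the deviation from both sides and find the potential that best hides complete melting.

---

Color screening is expected to dissolve heavy quark bound states in a deconfined medium [1]. Lattice QCD tests this expectation through Euclidean correlators. It is therefore important to know which correlators screening can produce and which it cannot.

The correlator is related to the spectral function by

$$G(\tau,T)=\int_0^\infty d\omega\,\sigma(\omega,T)\,\frac{\cosh[\omega(\tau-1/2T)]}{\sinh(\omega/2T)} . \tag{1}$$

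It is compared with $G_{recon}$, the same integral over the vacuum spectral function. In the S-wave channels the ratio stays close to one well above $T_c$ (see [2]). Lattice NRQCD resolves a small upward bend, which reaches 1.75% for the $\Upsilon$ at $T=407$ MeV, and Bayesian reconstructions indicate a negative mass shift [3].

Mócsy and Petreczky [2] found that the potential of Wong [4] does not reproduce the lattice ratio, and they read the rise of the model ratio as a possible sign of melting. Several other potentials failed as well [5]. They later found screened potentials that agree with the data although most states are dissolved, because a threshold enhancement compensates for the lost states [6,7]. Recent work uses complex potentials [8–11], and whether the real part is screened is disputed [10,12]. These comparisons are numerical and treat one parametrization at a time.

Here we treat all real screened potentials at once. We show that the compensation is never exact and that the remainder has a definite shape. We then turn this into bounds on the thermal mass, the amplitude and the screening mass, and we determine how good the compensation can be.

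We use the full nonrelativistic Green's function, as in [2,6], with no Ansatz for the continuum. For quark mass $m$ and $H=-\nabla^2/m+V(r)$, the point correlator is

$$G_V(\tau)=\langle 0|e^{-\tau H}|0\rangle=\int d\rho(E)\,e^{-E\tau}
=\Big(\frac{m}{4\pi\tau}\Big)^{3/2}\Big\langle e^{-\int_0^\tau V(|x_s|)\,ds}\Big\rangle . \tag{2}$$

The average is over Brownian paths that begin and end at the origin, and $d\rho/dE\propto\sigma(2m+E)$. We call $V$ *attractive* if it is locally Lipschitz and nondecreasing on $(0,\infty)$, with $V\ge -C/r$ for $r\le1$. For such potentials (2) is finite and the heat kernel is continuous [13].

The vacuum potential $V_0$ is taken to be attractive and concave, as reflection positivity requires [14]. For a thermal potential $V_T$ we define

$$D=V_0'-V_T',\qquad \delta=\lim_{r\to0}(V_T-V_0),\qquad R(\tau)=G_{V_T}(\tau)/G_{V_0}(\tau).$$

We call $V_T$ *screened* if it is attractive, $D\ge0$ and $\delta$ is finite. The constant $\delta$ is arbitrary and includes any thermal shift of the rest energy. By (2), $R(0^+)=1$.

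The ratio $R$ is the one measured in NRQCD. If both spectra begin above $M>0$, the ratio formed with the periodic kernel (1) differs from $R$ by relative terms of order $e^{-M(1/T-2\tau)}$ for $\tau<1/2T$, and of order $e^{-M/T}$ at the midpoint.

Our central quantity is

$$v_V(\tau)=\partial_\tau^2\ln G_V(\tau)>0 .$$

It is the variance of the energy with weight $e^{-E\tau}d\rho$, and it does not depend on the additive constant in $V$.

**Theorem 1.**

*(a) For every attractive potential, $v_V(\tau)\le 3/(2\tau^2)$ and $v_V$ is nonincreasing.*

*(b) Let $V_0$ and $V_1$ be attractive with $V_1'\le V_0'$, and let at least one of them be concave. Then $v_{V_1}(\tau)\ge v_{V_0}(\tau)$ for all $\tau>0$.*

The closest results known to us concern individual levels: Martin's inequality for wave functions at the origin in concave potentials [15], and the gap comparison of Ashbaugh and Benguria [16]. Theorem 1 constrains the sum over all states at every $\tau$. The proof borrows two ideas. One is to transform the Riccati equation of the Weyl function, as in Simon's inverse spectral theory [17]. The other is a maximum principle in two variables, as used by Andrews and Clutterbuck [18].

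*Proof.* Rescale $r$ so that $m=1$. Call $V$ *regular* if it is smooth and nondecreasing on $[0,\infty)$ and affine for $r\ge L$, for some $L$. Steps 1–5 treat regular potentials, and Step 6 removes this restriction.

*Step 1: a flow equation.* For $a\ge0$, let $G_a$ be $4\pi$ times the correlator of the shifted potential $V(a+r)$, and let $v_a=\partial_t^2\ln G_a$. Scaling the paths in (2) to unit duration gives

$$G_a(t)=\frac{t^{-3/2}}{2\sqrt\pi}\Big\langle \exp\Big[-t\int_0^1V(a+\sqrt t\,|x_s|)\,ds\Big]\Big\rangle .$$

The average is a smooth function of $(a,\sqrt t)$ on $[0,\infty)^2$. Hence, as $t\to0$,

$$v_a(t)=\frac{3}{2t^2}-c\,V'(a)\,t^{-1/2}+O(1),\qquad v_a'(t)=-\frac3{t^3}+O(t^{-3/2}), \tag{3}$$

where $c=\frac34\langle\int_0^1|x_s|ds\rangle>0$. These estimates are uniform in $a$, because $v_a=v_L$ for $a\ge L$.

Add a constant so that $V\ge1$. For $z\ge0$, let $u$ be the decaying solution of $u''=(V+z)u$, and put $\phi_a(z)=-u'(a)/u(a)$. The Riccati equation and the spectral representation of the Weyl function [19] read

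$$\partial_a\phi=\phi^2-V(a)-z,\qquad \phi(z)-\phi(0)=\int_0^\infty(1-e^{-zt})\,G(t)\,dt, \tag{4}$$

where the index $a$ is suppressed.

Put $G_\epsilon=G\,\mathbf 1_{t>\epsilon}$, $N_\epsilon=\int_\epsilon^\infty G$ and $S_\epsilon=G_\epsilon*G_\epsilon-2N_\epsilon G_\epsilon$. As $\epsilon\to0$, $S_\epsilon$ tends pointwise to

$$S(t)=2\int_0^{t/2}G(s)\,[G(t-s)-G(t)]\,ds-2G(t)\int_{t/2}^\infty G(s)\,ds ,$$

and $t^2|S_\epsilon|\le C(1+t^2)$ uniformly in $\epsilon$. The Laplace transform of $S_\epsilon$ is

$$\Big[\int_\epsilon^\infty(1-e^{-zt})G\,dt\Big]^2-N_\epsilon^2 .$$

Differentiating twice in $z$ and letting $\epsilon\to0$, we find that the transform of $t^2S$ is $\partial_z^2[\phi-\phi(0)]^2$. By (4), this equals $(\partial_a-2\phi(0))\,\partial_z^2\phi$, which is the transform of $t^2(-\partial_aG+2\phi(0)G)$. Therefore

$$I_a(t):=-\partial_a\ln G_a(t)=\frac{S(t)}{G(t)}-2\phi(0),\qquad \partial_a v_a=-I_a'' . \tag{5}$$

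*Step 2: derivatives of $I$.* For $0<s\le t/2$ define

$$K=\frac{G(s)G(t-s)}{G(t)},\qquad p(s)=\int_{t-s}^t v,\qquad d(s)=v(t-s)-v(t),$$

and let $k$ and $P$ be the values of $K$ and $p$ at $s=t/2$. Then

$$\partial_tK=-pK,\qquad \partial_tp=-d,\qquad k'=-Pk,\qquad P'=v(t)-\tfrac12v(t/2),$$

$$\kappa(s):=\frac Kk=\exp\int_s^{t/2}dx\int_x^{t-x}v\;\ge1 .$$

From here to the end of Step 5, integrals without limits run over $0<s<t/2$. Differentiating (5) gives $I'=k-2\int pK$, and then

$$I''/k=-2P+2\int\kappa\,(p^2+d), \tag{6}$$

$$I'''/k=3P^2+2d(t/2)-v(t)-2\int\kappa\,\big[p^3+3pd+\partial_sd+v'(t)\big]. \tag{7}$$

All integrands are $O(s^{-1/2})$ at $s=0$, which justifies the differentiations.

Now let $\eta(s)=\exp(-\int_s^{t/2}p)\le1$. It satisfies $\partial_s^2\eta=(p^2+d+v(t))\,\eta$, and $\int\partial_s^2\eta=P$. So (6) can be written as

$$\frac{I''}{2k}=\int(\kappa-\eta)(p^2+d)-v(t)\int\eta . \tag{8}$$

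*Step 3: comparison.* We claim the following. Let $V_0,V_1$ be regular, and suppose that for some $\epsilon>0$

$$V_1'(b)\le V_0'(a)-\epsilon\qquad\text{for all }0\le a\le b. \tag{9}$$

Suppose also that at least one of the families $v^0_a$, $v^1_b$ consists of nonincreasing functions of $t$. Then $v^1_b(t)>v^0_a(t)$ for all $a\le b$ and all $t>0$.

By (3), the claim holds for small $t$, uniformly in $a$ and $b$. Suppose that it fails. The variances do not depend on the shifts beyond $L$, so by compactness there is a first time $t$ at which equality holds for some pair $(a,b)$. At this time the weak inequality holds for all pairs.

We may increase $b$ alone, or $a$ and $b$ together. By (5), these two variations give

$$I_1''\le0,\qquad I_0''\ge I_1'' .$$

The function $h=\ln(G^1_b/G^0_a)$ is convex on $(0,t]$ and vanishes at zero. Hence $k_1/k_0=e^{2h(t/2)-h(t)}\le1$, and

$$I_0''/k_0\;\ge\; I_1''/k_0\;\ge\; I_1''/k_1 . \tag{10}$$

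On the other hand, $v^1_b>v^0_a$ on $(0,t)$, with equality at $t$. This implies

$$\kappa_1\ge\kappa_0,\qquad \eta_1<\eta_0,\qquad p_1\ge p_0\ge0,\qquad d_1\ge d_0 .$$

Either monotonicity assumption gives $d_1\ge0$. It follows that

$$(\kappa_1-\eta_1)(p_1^2+d_1)\ge(\kappa_0-\eta_0)(p_1^2+d_1)\ge(\kappa_0-\eta_0)(p_0^2+d_0).$$

Since $v(t)>0$, equation (8) gives $I_1''/k_1>I_0''/k_0$. This contradicts (10) and proves the claim.

*Step 4: the free bound.* Take $V_1=0$, whose variance $3/(2t^2)$ is decreasing, and $V_0=V+\epsilon r$. Apply Step 3 and let $\epsilon\to0$. For every regular $V$ we obtain

$$v_a(t)\le \frac{3}{2t^2}\qquad\text{for all }a,t. \tag{11}$$

*Step 5: the variance decreases.* By (3), $v_a'<0$ for small $t$, uniformly in $a$. Suppose that there is a first time at which $v_a'=0$ for some $a$. Rescale so that this time is $t=1$, and write $w=v_a(1)$. Since $v'_{a'}(1)\le0$ for all $a'$, we have $\partial_av_a'(1)\le0$. By (5), this means $I'''(1)\ge0$. We show that in fact $I'''(1)<0$.

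First we bound $w$. The derivative $v''$ is the fourth cumulant of the energy. The fourth central moment is at least $v^2$, so (11) gives $v''(x)\ge-2v^2\ge-9/(2x^4)$. Taylor's formula with $v'(1)=0$ yields

$$\frac23\ge v(3/2)\ge w-\frac92\int_1^{3/2}\frac{3/2-x}{x^4}\,dx=w-\frac13 .$$

Thus $w\le1$.

Next, $v$ decreases on $(0,1]$. Hence $d\ge0$, $\partial_sd\ge0$, and $p$ is convex with $\partial_sp=w+d$. Moreover $\int_x^{1-x}v\ge2\int_{1/2}^{1-x}v=2(P-p(x))$, so that

$$\kappa(s)\ge1+2\int_s^{1/2}(P-p).$$

Multiplying by $\partial_sd$ and exchanging the order of integration gives

$$\int\kappa\,\partial_sd\ge d(1/2)+2\int(P-p)\,d .$$

Insert this into (7), drop the term $p^3$, and use $\kappa\ge1$ in the term $3pd$. The result is

$$I'''/k\le3P^2-w-4P\int d-2\int pd .$$

We have $\int d=P-w/2$ and $\int pd=P^2/2-w\int p$. Convexity of $p$ gives $\int p\le P/4$. Therefore

$$I'''/k\le-w-2P^2+\tfrac52Pw\le-w+\tfrac{25}{32}w^2<0 .$$

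This is the required contradiction. So $v_a$ decreases for every regular potential, and the monotonicity assumption of Step 3 always holds.

*Step 6: general potentials.* Under the assumptions of (b), $V_1'(b)\le V_0'(a)$ for almost all $a\le b$. Approximate each potential in two stages:

- Average $V(r+y/n)$ over $y\in[1,2]$ with a fixed smooth probability density.
- Keep the value at zero and multiply the derivative by $\chi(r/n)$. Here $\chi$ is smooth and nonincreasing, equal to one on $[0,1]$ and zero beyond 2.

Finally add $r/n$ to the approximation of $V_0$. The resulting potentials are regular and satisfy (9) with $\epsilon=1/n$.

They converge pointwise and are bounded below by $\min(V(r),V(1))$. Dominated convergence in (2) therefore gives convergence of the correlators. The correlators are Laplace transforms of positive measures, so by Vitali's theorem their derivatives converge too. Part (b) follows from Step 3, and part (a) from Steps 4 and 5. ∎

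The concavity assumption cannot be dropped. If the ground state is separated from the rest of the S-wave spectrum by a gap $\Delta$, then $v=e^{-\Delta\tau+o(\tau)}$. Take $V_0=r^2$ and $V_1=V_0-\epsilon\min(r,b)^2$. For the oscillator $|\psi_{2S}(0)|^2=\frac32|\psi_{1S}(0)|^2$, so for small $b$ the gap increases at first order in $\epsilon$. Then $v_{V_1}<v_{V_0}$ at large $\tau$, although $0\le V_1'\le V_0'$.

We next bound the size of the effect. Here $D$ may have either sign.

**Theorem 2.** *Let $V_0$ and $V_T$ be attractive, with $D$ integrable near zero and polynomially bounded at infinity. Then*

$$\ln R(\tau)=-\delta\tau+\int_0^\infty D(r)A(\tau,r)\,dr,\qquad 0<A(\tau,r)\le\tau e^{-mr^2/\tau}. \tag{12}$$

*If both forces are at most $1/(2mr^3)+m\Omega^2r/2$ for some $\Omega>0$, then also*

$$A(\tau,r)\ge\tau\int_0^1dx\,\exp\Big[-\frac{mr^2}{\theta\,(1-x^2)}\Big],\qquad \theta(\tau)=\frac2\Omega\tanh\frac{\Omega\tau}2 . \tag{13}$$

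*Proof.* Let $V_\lambda=V_0-\lambda\int_0^rD$, which is attractive for $0\le\lambda\le1$. Differentiating (2) in $\lambda$ gives the identity in (12), with $A=\int_0^1A_\lambda\,d\lambda$. Here $A_\lambda(\tau,r)>0$ is the mean time that a path weighted with $V_\lambda$ spends beyond radius $r$.

We show that a stronger force shortens this time. Let $q_j(s;x,y)$ be the Dirichlet heat kernel on the half-line for a potential $U_j$, with $U_1-U_2$ nondecreasing. Then $q_1/q_2$ is the mean of a decreasing function of the path, in the $U_2$-weighted bridge from $x$ to $y$.

After time slicing, the weight of a path is a product of one-site factors and of kernels proportional to $e^{-m(x^2+y^2)/4s}\sinh(mxy/2s)$. The logarithm of this kernel has a positive mixed derivative, so the weight is log-supermodular. For such weights, the Holley–Preston inequality [20] states that raising one variable raises the conditional mean of every increasing function of the others. Hence $q_1/q_2$ is nonincreasing in $y$.

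The slicing is removed first for potentials frozen outside $[1/n,n]$, and then $n\to\infty$. Both limits follow by dominated convergence for the potentials used below.

In a loop from $x$ to $x$, the radius at time $s$ has density proportional to $q(s;x,r)\,q(\tau-s;r,x)$. The ratio of these densities for $U_1$ and $U_2$ is nonincreasing in $r$. So the probability of lying beyond any given radius is no larger for $U_1$ than for $U_2$. This remains true as $x\to0$.

For the upper bound, compare $V_\lambda$ with $U=0$. For free paths, the radial factor $q(s;x,r)/x$ at $x\to0$ has Laplace transform proportional to $e^{-r\sqrt{mz}}$, so convolving two of them doubles $r$. The time spent at radius $r$ therefore has density $2mr\,e^{-mr^2/\tau}$. Integrating from $r$ to infinity gives the upper bound in (12).

For the lower bound, compare $V_\lambda$ with $U=-1/(4mr^2)+m\Omega^2r^2/4$. This is the radial problem of a two-dimensional oscillator. By Mehler's formula, the probability of lying beyond $r$ at time $s$ is

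$$\exp\Big[-\frac{m\Omega r^2\sinh\Omega\tau}{4\sinh\Omega s\,\sinh\Omega(\tau-s)}\Big].$$

With $x=2s/\tau-1$, convexity of $\sinh$ gives

$$\sinh\Omega s\,\sinh\Omega(\tau-s)=\sinh^2\tfrac{\Omega\tau}2-\sinh^2\tfrac{x\Omega\tau}2\ge(1-x^2)\sinh^2\tfrac{\Omega\tau}2 .$$

Integrating over $s$ gives (13). ∎

We can now state what screening does to the ratio. Let $M_0$ and $M_T$ be the lowest S-wave energies. Let $Z_0>0$ and $Z_T\ge0$ be their weights $|\psi(0)|^2$. If no bound state survives, $M_T$ is the threshold and $Z_T=0$.

**Corollary.** *For every screened $V_T$ with $D\not\equiv0$, the function $\ln R$ is strictly convex on $(0,\infty)$. For any $0<\tau_1<\tau_2$, with $R_j=R(\tau_j)$,*

$$M_T-M_0<-\frac{\ln(R_2/R_1)}{\tau_2-\tau_1},\qquad
\frac{Z_T}{Z_0}<\Big(\frac{R_1^{\,\tau_2}}{R_2^{\,\tau_1}}\Big)^{1/(\tau_2-\tau_1)}<1 . \tag{14}$$

*Proof.* By Theorem 1, $h=\ln R$ is convex. It is also analytic. If it were affine on an interval, it would be affine everywhere, and $h/\tau$ would be constant because $h(0^+)=0$. But by (12), $h/\tau+\delta$ is positive and tends to zero as $\tau\to0$. So $h$ is strictly convex.

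As $\tau\to\infty$, $h/\tau\to M_0-M_T$. Every chord has a smaller slope than this limit, which is the first inequality.

If $Z_T>0$, the convex function $h+(M_T-M_0)\tau$ has the finite limit $\ln(Z_T/Z_0)$, so it decreases to that limit. The intercept at $\tau=0$ of any of its chords therefore exceeds the limit. This intercept equals that of the corresponding chord of $h$. It is negative because $h$ is strictly convex and $h(0^+)=0$. ∎

A screened potential thus cannot produce a plateau in $R$ or a downward bend in $\ln R$. It always gives $R(2\tau)>R(\tau)^2$. The ratio crosses one at most once, and only from below. Any rise proves a negative mass shift within the model, with the bound (14). No spectral reconstruction is needed, and the ground state need not dominate at $\tau_1$ or $\tau_2$.

The two theorems together give an exclusion test that does not involve $\delta$. Let $V_T$ be screened with $D\ge f>0$, and let $V_0$ satisfy the force condition of Theorem 2. Then $V_f=V_0-fr$ is attractive and concave, and $V_T'\le V_f'$. By Theorem 1, $\tau^{-1}\ln(G_{V_T}/G_{V_f})$ is nondecreasing. For the remaining factor $G_{V_f}/G_{V_0}$, we use (13) at $\tau_2$ and the upper bound (12) at $\tau_1$. The radial integrals are Gaussian, and we obtain

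$$\frac{\ln R_2}{\tau_2}-\frac{\ln R_1}{\tau_1}\;\ge\;\frac f2\sqrt{\frac\pi m}\,\Big[\frac\pi4\sqrt{\theta(\tau_2)}-\sqrt{\tau_1}\Big]. \tag{15}$$

As an example, take the Cornell potential $V_0=-\alpha/r+\sigma_sr$ and its Debye-screened form [21],

$$V_T=-\frac\alpha re^{-\mu r}+\frac{\sigma_s}\mu(1-e^{-\mu r})+C .$$

With $x=\mu r$,

$$D=\alpha\mu^2e^{-x}\,\frac{e^x-1-x}{x^2}+\sigma_s(1-e^{-x})\;\ge\;\min(\alpha\mu^2/2,\ \sigma_s).$$

We use $\alpha=0.385$ and $\sigma_s=0.224$ GeV² from [7], with $m_c=1.3$ GeV and $m_b=4.7$ GeV.

The force condition reads $\alpha r+\sigma_sr^3\le1/(2m)+m\Omega^2r^4/2$. For bottomonium it holds with $\Omega=1.05$ GeV. To check this, put $y=r/(0.359\ \mathrm{GeV}^{-1})$ and use $y\le(3+y^4)/4$ and $y^3\le(1+3y^4)/4$. At $\tau_1=0.45$ GeV⁻¹ and $\tau_2=2.25$ GeV⁻¹, inequality (15) becomes

$$\ln\big(R_2/R_1^5\big)\ge0.29\ \mathrm{GeV}^{-2}\,\min(\alpha\mu^2/2,\ \sigma_s)\qquad\text{for every }C. \tag{16}$$

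Both times lie inside the NRQCD window at $T=407$ MeV. If the upward bend reported in [3] is read as $R_1\ge1$ and $R_2\le1.0175$, then (16) excludes every $\mu\ge0.56$ GeV, or about $1.4\,T$. This illustrates the test. It is not an analysis of the data, which would have to include errors and cutoff effects.

It remains to ask how well melting can be hidden. Let $V_0$ be the Cornell potential, and consider the truncated potentials $\min(V_0(r),V_0(r_c))$. Potentials that follow $V_0$ up to some distance and then flatten were used in [6,7].

Let $R_{r_c}$ be the ratio for the truncated potential. Let $b(r_c)\ge0$ be its binding energy, that is, the threshold minus the bottom of the spectrum. The function $b$ is continuous, nondecreasing and unbounded, and it vanishes for small $r_c$ by (19) below. For $B\ge0$, let $r_B$ be the largest $r_c$ with $b(r_c)\le B$.

**Theorem 3.** *Every screened potential with binding energy at most $B$ satisfies*

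$$e^{\delta\tau}R(\tau)\ge R_{r_B}(\tau)>1\qquad\text{for all }\tau>0, \tag{17}$$

*and the potential truncated at $r_B$ attains the bound. For every $r_c$,*

$$\ln R_{r_c}(\tau)\le\frac{V_0'(r_c)\,\tau^2}{2mr_c}\,e^{-mr_c^2/\tau}. \tag{18}$$

*The exponent is exact: $\ln R_{r_c}=\exp[-(mr_c^2+o(1))/\tau]$ as $\tau\to0$.*

*Proof.* Define $r_c$ by $V_0(r_c)=V_T(\infty)-\delta$. Since $0\le V_T'\le V_0'$, we have $V_T-\delta\le\min(V_0,V_0(r_c))$. The two sides have the same threshold, so $b(r_c)\le B$ and hence $r_c\le r_B$. Thus $V_T-\delta\le\min(V_0,V_0(r_B))$, and (17) follows from (2).

For the truncated potential, $D=V_0'\,\mathbf 1_{r>r_c}$. Inserting $D\le V_0'(r_c)\,r/r_c$ for $r>r_c$ into (12) gives (18). For the matching lower bound, use (13) with $\Omega$ large enough for the force condition. Restrict the integrals to $r$ near $r_c$ and $x$ near zero, and note that $\theta/\tau\to1$. ∎

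To obtain numbers we use the Birman–Schwinger bound [22]. With $U=m(V(\infty)-V)$, the number of S-wave bound states is at most $\mathcal N=\iint U(r)U(r')\min(r,r')^2\,dr\,dr'$. For the truncated Cornell potential this integral is elementary:

$$\mathcal N=\frac{X^2}9+\frac{29XY}{360}+\frac{Y^2}{60},\qquad X=m\alpha r_c,\quad Y=m\sigma_sr_c^3 . \tag{19}$$

Evaluating (18) and (19) with the parameters above gives the following upper bounds.

| | $r_c$ (GeV⁻¹) | $\mathcal N$ | $\ln R$ for $\tau\le1.25$ GeV⁻¹ | $\ln R$ for $\tau\le2.25$ GeV⁻¹ |
|---|---|---|---|---|
| $c\bar c$ | 2.50 | 0.98 | $1.1\times10^{-4}$ | $6.1\times10^{-3}$ |
| $b\bar b$ | 1.24 | 0.99 | $2.0\times10^{-4}$ | $8.4\times10^{-3}$ |

In both cases $\mathcal N<1$, so there is no bound state at all. Yet the correlator changes by at most about two parts in $10^4$ up to $\tau=1/2T$ at $T=400$ MeV. Even at $\tau=2.25$ GeV⁻¹, complete melting of the $\Upsilon$ changes it by less than the 1.75% seen in [3].

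A small deviation of this size therefore does not show that the ground state survives. Nor does a rise show melting, since by (12) every screened potential with $\delta=0$ and $D\not\equiv0$ gives $R>1$.

These results concern real local potentials at leading order in the nonrelativistic expansion. The convexity of $\ln R$ survives two kinds of thermal broadening:

- a statistical average over screened potentials, because sums of log-convex functions are log-convex;
- convolution of the spectral function with a positive line shape whose Laplace transform is finite, because this multiplies $R$ by a log-convex function.

We have not proved it for an $r$-dependent imaginary potential, or after matching to a relativistic continuum. It applies to Wong's potential at temperatures where the force lies between zero and the vacuum force, a condition we have not checked for his fit. Attractive potentials that overshoot the vacuum force are covered by Theorem 2, but not by the Corollary.

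We conclude that every screened potential bends $\ln R$ upward, so that none reproduces a temperature-independent S-wave correlator exactly. The bend is measurable when the force is weakened at short distances, and exponentially small when it is weakened only at long distances, even if every bound state is lost.
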